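\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\BPG}{BP^{((G))}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\title{On forms of $\BPG\bra{m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

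\begin{document}

\begin{abstract}
Let $G$ be a nontrivial cyclic $2$-group. We determine when the $G$-spectra $\BPG\bra{m}$, whose fixed points are connective higher real $K$-theories, depend on the generators used to define them. All forms on whose underlying homotopy $2,v_1,\dots,v_{m|G|/2}$ is a regular sequence become equivalent after $2$-completion. For $m\geq1$, the completed spectrum is independent of every choice exactly when $G=C_2$ or $(G,m)=(C_4,1)$. For $G=C_2$ no completion is needed, and $BP_\R\bra{n}$ is determined by its equivariant homology. This answers a question of Lee.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper decides to what extent the equivariant truncated Brown--Peterson spectra $\BPG\bra{m}$ are well defined. They are obtained from the norm of $BP_\R$ by killing orbits of polynomial generators. Each choice of generators produces a \emph{form} of $\BPG\bra{m}$, and different choices give different modules. The question is whether they give different $G$-spectra.

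The nonequivariant question goes back to Adams and Priddy \cite{AP}, who characterized $BP\bra{1}$ by its cohomology. Angeltveit and Lind \cite{AL} took up $BP\bra{n}$. Lee \cite{Lee} corrected their argument and removed the completion, obtaining uniqueness at odd primes, and for $n\leq3$ at the prime $2$. In \cite[\S1.4]{Lee} he asks for analogous theorems about the Real spectra $BP_\R\bra{n}=BP^{((C_2))}\bra{n}$. Existing equivariant results recognize a given spectrum as \emph{some} form. For instance, Hill and Meier \cite{HM} do this for $\mathrm{tmf}_1(3)$. For larger groups the spectra come from the work of Hill, Hopkins and Ravenel \cite{HHR}. They lead to models of Lubin--Tate spectra \cite{BHSZ}, and their fixed points are the connective higher real $K$-theories of \cite{CH}. We know of no earlier comparison of their forms.

Our method comes from Culver's computation of $BP\bra{2}_*BP\bra{2}$ \cite{Culver}. He grades $H_*BP\bra{2}$ by \emph{length} and uses the fact that its Margolis homology has length zero. He then studies the weight pieces through a Bockstein spectral sequence and, following \cite{BHHM}, through shift isomorphisms with Brown--Gitler comodules. We apply these tools to the dual complex, which governs operations. There the classes of positive length do not disappear, but the shift isomorphisms force them into negative degrees. Control of all positive lengths, and not only of odd degrees, is what allows us to pass to $G$-spectra.

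The paper has three parts. Section 2 proves the vanishing theorem for positive lengths. Section 3 shows that the same complex, at a lower height, controls the fixed points of each subgroup. From this we deduce that all regular forms agree after $2$-completion (Theorem \ref{main}), and we determine when all forms do (Corollary \ref{classification}). Section 4 treats $G=C_2$ without completion and characterizes $BP_\R\bra{n}$ intrinsically (Theorem \ref{real} and Corollary \ref{homology}). We do not remove the completion for $|G|\geq4$, and we make no claims about multiplicative structures.

\subsection*{Conventions}
Everything is $2$-local, and homology has mod $2$ coefficients. We write $\cA$ for the Steenrod algebra and $E(n)$ for its subalgebra generated by $Q_0,\dots,Q_n$. Finite type means bounded below and finitely generated in each degree. Evenly graded objects are indexed by \emph{half} the topological degree, so $|v_i|=2^i-1$. A subscript $d$ on $\Hom$ or $\Ext$ refers to maps raising degree by $d$.

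All $G$-spectra are genuine, and $X^e$ is the underlying spectrum of $X$. A \emph{cell} is a spectrum $G_+\wedge_HS^{a\rho_H}$ with $H\neq1$ and $a\in\Z$. Its dimension is $a|H|$. We use the regular slice filtration, with covers $P_k$ and slices $P^k_k$. For $k\geq0$, a spectrum is slice $k$-connective exactly when $\pi_j^H$ vanishes for all $H$ and $j<k/|H|$ \cite{HY}. Hence $P_k$ and $P^k_k$ commute with products for $k\geq0$.

\section{The Koszul complex for operations}

Fix $0\leq n\leq N\leq\infty$ with $n$ finite. Put $T=\F_2[v_0,\dots,v_n]$ and consider the Koszul complex
\[
\cK=\cK_{n,N}=T[z_1,z_2,\dots]\otimes E(\tau_k\mid n<k\leq N),\qquad
d\tau_k=r_k:=\sum_{i=0}^nv_iz_{k-i}^{2^i},
\]
where $|z_k|=|\tau_k|=2^k-1$. For $N=\infty$ this is $T\otimes H_*BP\bra{n}$ with differential $\sum v_iQ_i$, where $z_k=\zeta_k^2$ and $\tau_k=\zeta_{k+1}$.

The \emph{length} of a monomial is its number of factors $\tau_k$. Give $z_k$ and $\tau_k$ \emph{weight} $2^k$, and give $v_i$ weight $0$. The differential lowers length by one and preserves weight. Let $\cK(w)$ be the weight $w$ part, which is finite free over $T$ and is zero for odd $w$. Set
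\[
\cD(w)=\Hom_T(\cK(w),T),\qquad \cD=\cD_{n,N}=\prod_w\cD(w).
\]
These are cochain complexes indexed by length.

\begin{thm}\label{vanishing}
Let $\ell>0$ and $c=\lfloor w/2^{n+1}\rfloor$. Then $H^\ell\cD(w)$ is zero if $c=0$, and in general it is concentrated in degrees at most $-c-2(2^n-1)$.
\end{thm}

Estimates of this kind for odd classes are the core of \cite{AL,Lee}. We need all $\ell$, $n$ and $N$ at the prime $2$, so we give an independent proof.

\begin{cor}\label{range}
For $\ell>0$, the groups $H^\ell\cD$ and $H^\ell(\cD/v_0)$ vanish in degrees $\geq2-2^{n+1}$, and $H^\ell\cD$ is finite in each degree.
\end{cor}

\begin{proof}
The vanishing for $\cD$ is immediate, and it passes to $\cD/v_0$ because $|v_0|=0$. Only finitely many weights contribute to a given degree, each by a finitely generated $\F_2[v_0]$-module. After inverting $v_0$, the $r_k$ can replace the corresponding $z_k$ as polynomial generators. So $v_0^{-1}\cK$ resolves a free module, and these $\F_2[v_0]$-modules are torsion.
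\end{proof}

\subsection{Shift isomorphisms and exact sequences}
Assume $N>n$. Let $\cK'\subseteq\cK$ be the subcomplex not involving $\tau_{n+1}$, and let $\cD'(w)$ be the dual of $\cK'(w)$. The next lemma is our version of the Brown--Gitler isomorphisms in \cite[\S3.1]{Culver}.

\begin{lem}\label{shift}
For $n\geq1$ there are isomorphisms of complexes
\[
\cK'(2u)\cong\Sigma^u\bigoplus_{w\leq u}\cK_{n,N-1}(w),\qquad
\cK(2u)/v_n\cong\Sigma^u\bigoplus_{w\leq u}\cK_{n-1,N-1}(w),
\]
where $\Sigma^u$ raises degree by $u$ and preserves length.
\end{lem}

\begin{proof}
Let $\sigma$ fix the $v_i$ and raise the index of each $z_k$ and $\tau_k$ by one. It carries $r_k$ to $r_{k+1}$. On a monomial $x$ of weight $w$, it doubles the weight and adds $w$ to the degree. In both cases, $x\mapsto z_1^{u-w}\sigma(x)$ is a chain map from right to left which is bijective on monomials.
\end{proof}

\begin{lem}\label{torsion}
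The kernel of $H^\ell\cD(w)\to H^\ell\cD'(w)$ is killed by $v_n^c$.
\end{lem}

\begin{proof}
The complex $\cK(w)$ is the cone of $r_{n+1}:\cK'(w-2^{n+1})\to\cK'(w)$. Up to a shift of degree, the kernel is therefore the cokernel of
\[
r_{n+1}^*:H^{\ell-1}\cD'(w)\to H^{\ell-1}\cD'(w-2^{n+1}).
\]
Write $r_{n+1}=v_nz_1^{2^n}+r'$. Neither $r'$ nor the differential of $\cK'$ involves $z_1$, so $\cK'=\bigoplus_az_1^a\cK''$ for a subcomplex $\cK''$. Given a cocycle $f$ on $\cK''$, let $f[a]$ be the cocycle which is $f$ on $z_1^a\cK''$ and zero on the other summands. Then
\[
r_{n+1}^*\big(f[a+2^n]\big)=v_nf[a]+(f\circ r')[a+2^n].
\]
In the cokernel, $v_n^cf[a]$ is thus represented by a cocycle supported on multiples of $z_1^{c2^n}$. These have weight at least $c2^{n+1}>w-2^{n+1}$, so that cocycle is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
If $c=0$ or $N=n$, then $\cK(w)$ has no elements of positive length. If $n=0$, then $T$ lies in degree $0$ and every monomial of weight $w$ has degree at least $w/2$, which gives the claim.

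Otherwise we induct on $n$ and then on $w=2u$, for all $N$ at once. Put $\delta=|v_n|=2^n-1$. By Lemma \ref{shift} and induction, for $\ell>0$,
\begin{enumerate}
\item $H^\ell(\cD(w)/v_n)$ vanishes in degrees $>-u-\delta$;
\item $H^\ell\cD'(w)$ vanishes in degrees $\geq-u-2\delta$.
\end{enumerate}
Let $x\in H^\ell\cD(w)$ have degree greater than $-u+(c-2)\delta$. Using (1) and the $v_n$-Bockstein sequence $c$ times, we write $x=v_n^cx'$. The degree of $x'$ exceeds $-u-2\delta$, so $x'$ restricts to zero on $\cK'$ by (2). Lemma \ref{torsion} gives $x=0$. Finally $-u+(c-2)\delta\leq-c-2\delta$, because $c2^n\leq u$.
\end{proof}

\subsection{Filtered modules}
Let $A_0=\F_2[y_1,y_2,\dots]$ with $|y_i|=2^i-1$. In the next lemma, $S$ is either $A_0$ with the ideal $I=(y_1,y_2,\dots)$, or $BP_*$ with $I=(2,v_1,\dots)$. Modules are filtered $I$-adically. A free resolution over $\gr S$ is \emph{linear} if its $\ell$th term is of finite type and generated in filtration $\ell$.

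\begin{lem}\label{filtered}
Let $Z,Z'$ be $S$-modules of finite type, and suppose $\gr Z$ has a linear resolution. Fix $d$, and let $E^\ell$ be $\Ext^\ell_{\gr S}(\gr Z,\gr Z')_d$, summed over all shifts of filtration. If $E^\ell$ is finite, or zero, then so is $\Ext^\ell_S(Z,Z'\otimes\Z_2)_d$. If $E^1=0$, then every filtration-preserving map $\gr Z\to\gr Z'$ of degree $d$ lifts to a map $Z\to Z'\otimes\Z_2$.
\end{lem}

\begin{proof}
In each degree the filtrations define the $2$-adic topology. By the Nakayama and Artin--Rees lemmas, the linear resolution is therefore the associated graded of a filtered free resolution $F_\bullet$ of $Z$. The filtration on $\Hom_S(F_\ell,Z'\otimes\Z_2)_d$ starts at $-\ell$ and is complete. The associated graded complex has cohomology $E^*$. All assertions follow by successive approximation.
\end{proof}

\begin{defn}
A Hopf algebroid $(A_0,\Gamma_0)$ is \emph{$BP$-like} if $\Gamma_0=A_0[z_1,z_2,\dots]$ with $|z_k|=2^k-1$ and, setting $z_0=1$,
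\begin{equation}\label{rightunit}
\eta_R(y_k)\equiv\tilde r_k:=\sum_{i=1}^ky_iz_{k-i}^{2^i}\pmod{I^2}.
\end{equation}
A module over $\F_2[y_i\mid i\leq N]$ is \emph{$n$-small} if it is finite free over $\F_2[y_1,\dots,y_n]$, with generators in degrees between $0$ and $2^{n+1}-2$.
\end{defn}

\begin{prop}\label{small}
Let $(A_0,\Gamma_0)$ be $BP$-like. Let $R$ be $n$-small over $\F_2[y_i\mid i\leq N]$, let $R'$ be $n$-small over $A_0$, and put $Z=\Gamma_0\otimes_{A_0}R[y_i\mid i>N]$.
\begin{enumerate}
\item $\Ext^\ell_{A_0}(Z,R')_d=0$ for $\ell>0$ and $d\geq0$.
\item If $N=\infty$, every degree zero linear map $R/IR\to R'/IR'$ is induced by $r\mapsto\theta(1\otimes r)$ for some $A_0$-linear $\theta:Z\to R'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=R/(y_1,\dots,y_n)R$, and define $M'$ likewise. For $n<k\leq N$, degrees force $y_kR\subseteq(y_1,\dots,y_n)R$. Hence $\gr R=\F_2[y_1,\dots,y_n]\otimes M$, and $y_k$ acts as $\sum_{i\leq n}y_i\otimes c_{ki}$ with each $c_{ki}$ of positive degree. The subspaces $M_{\geq e}$ therefore define a finite filtration $F^e$ of $\gr R$ by submodules, and these $y_k$ act trivially on its quotients. The same applies to $R'$.

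Since $I$ is invariant and $\Gamma_0$ is flat, $\gr Z$ inherits a finite filtration with quotients
\[
M_e\otimes A_0[z_1,z_2,\dots]/(\tilde r_k\mid n<k\leq N).
\]
The $\tilde r_k$ form a regular sequence. Their Koszul complex is a linear resolution, and mapping it into $\F_2[y_1,\dots,y_n]$ gives $\cD_{n,N}/v_0$. So $\gr Z$ has a linear resolution. Moreover, in degree $d$, the group $\Ext^\ell$ from the $e$th quotient of $\gr Z$ to the $e'$th quotient of $\gr R'$ is built from $H^\ell(\cD/v_0)$ in degree $d+e-e'$. For $d\geq0$ this degree is at least $2-2^{n+1}$. By Corollary \ref{range},
\begin{equation}\label{subquot}
\Ext^\ell(U,U')_d=0\qquad(\ell>0,\ d\geq0)
\end{equation}
for all subquotients $U$ of $\gr Z$ and $U'$ of $\gr R'$ of the form $F^a/F^b$. Lemma \ref{filtered} gives (1).

For (2), let $\varphi:M_e\to M'_e$ be linear. Together with $z_k\mapsto0$, it defines a map $F^e\gr Z\to F^e\gr R'/F^{e+1}\gr R'$. By \eqref{subquot}, this lifts to $F^e\gr R'$ and then extends to a map $\gr Z\to F^e\gr R'$. Lift the result to $\theta$ by Lemma \ref{filtered}. The induced map $M\to M'$ is $\varphi$ in degree $e$ and zero in lower degrees. Maps of this kind span all degree zero maps.
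\end{proof}

\section{Comparing forms of $\BPG\bra{m}$}

Let $G$ be a cyclic $2$-group of order $2g$ with generator $\gamma$, and put $\Gb=G/C_2$. Let $\MUG$ and $\BPG$ be the norms of $MU_\R$ and $BP_\R$ from $C_2$ to $G$. A \emph{system of generators} is a sequence $x_i\in\pi^e_*\BPG$, with $|x_i|=2^i-1$, such that
\[
\pi_*^e\BPG=\Z_{(2)}[\gamma^jx_i\mid i\geq1,\ 0\leq j<g].
\]
Each $x_i$ comes from a $C_2$-equivariant class $\bar x_i$ in $\MUG$. For $m\geq1$, the method of twisted monoid rings \cite[\S2.4]{HHR} gives the $\MUG$-module
\[
B=\BPG/(G\cdot\bar x_{m+1},G\cdot\bar x_{m+2},\dots),
\]
which we call a \emph{form} of $\BPG\bra{m}$. Put $h=mg$. We call $B$ \emph{regular} if $\pi_*^eB/(2,v_1,\dots,v_h)$ is finite. Since $\pi^e_*B$ is polynomial on $h$ generators, this says that $2,v_1,\dots,v_h$ is a regular sequence.

\begin{thm}\label{main}
Any two regular forms of $\BPG\bra{m}$ are equivalent as $G$-spectra after $2$-completion.
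\end{thm}

\begin{cor}\label{classification}
Let $m\geq1$. All forms of $\BPG\bra{m}$ have equivalent $2$-completions if and only if $G=C_2$ or $(G,m)=(C_4,1)$.
\end{cor}

\begin{proof}
Combine the theorem with Propositions \ref{regularforms} and \ref{badforms} below.
\end{proof}

\subsection{Review of norms of Real bordism}\label{review}
We use the following facts from \cite[\S\S5, 6, 8, 11]{HHR} and \cite{BHSZ}.

The ring $A=\pi_*^e\BPG/2$ classifies \emph{cycles}
\[
F_0\xrightarrow{\psi_0}F_1\xrightarrow{\psi_1}\cdots\xrightarrow{\psi_{g-1}}F_g=F_0
\]
of strict isomorphisms of $2$-typical formal group laws over $\F_2$-algebras, with composite $[-1]_{F_0}$. The group $G$ acts through $\Gb$ by rotation. There is a \emph{standard} system of generators $t_i$, for which $\psi_j(x)$ is the $F_{j+1}$-sum of $x$ and the $(\gamma^jt_i)x^{2^i}$.

The ring $\Gamma=\pi_*^e(\BPG\wedge\BPG)/2$ classifies pairs of cycles with a strict isomorphism $F_0\cong F_0'$. Equivalently, one gives compatible isomorphisms $F_j\cong F_j'$ for all $j$. Over either copy of $A$, the ring $\Gamma$ is polynomial on their coefficients, which $\Gb$ permutes freely. The spectrum $\MUG\wedge\BPG$ is, as a module, $\MUG$ smashed with a wedge of cells.

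The odd slices of any form $B$ vanish, and its $2d$-slice is $H\ul{\Z}_{(2)}$ smashed with a finite wedge of $2d$-dimensional cells. This holds for arbitrary generators by the Slice Theorem and its converse \cite[\S6]{HHR}. The Gap Theorem gives $\ul\pi_j(W\wedge B)=0$ for $-4<j<0$ and every cell $W$.

Until \S\ref{examples} we fix two regular forms $B$ and $B'$. We put
\[
R=\pi_*^eB/2,\qquad X=\Gamma\otimes_AR,
\]
and define $R'$ and $X'$ likewise. We write $\Hom(X,X')$ for the degree zero comodule maps, so $\Hom(X,X')=\Hom_A(X,R')_0$.

\subsection{Permutation modules}
A \emph{permutation module} is an $\F_2[\Gb]$-module with a $\Gb$-stable basis, possibly infinite. Let $K\subseteq\Gb$ have order $q$. The \emph{Brauer quotient} $\Br_KV$ is $V^K$ modulo transfers from proper subgroups of $K$; see \cite{Broue}. For a permutation module it has the $K$-fixed basis elements as a basis, and $\Br_K(V^*)=(\Br_KV)^*$.

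Suppose $S$ is a polynomial algebra on a set freely permuted by $\Gb$. Let $S_K=S/(ks-s\mid k\in K,\,s\in S)$ be the ring of the fixed subscheme. The norm $s\mapsto\prod_{k\in K}ks$ is additive modulo transfers, and it induces a natural ring isomorphism $S_K\cong\Br_KS$. It multiplies degrees by $q$, and we regrade Brauer quotients accordingly. This applies to $A$, $\Gamma$, $R$ and $X$.

The following lemma is a version of a result of Bouc \cite{Bouc}.

\begin{lem}\label{bouc}
Let $\Lambda_s\to\cdots\to\Lambda_0$ be a finite complex of permutation modules. If no $\Br_K\Lambda$ has homology in positive degrees, then $\Lambda$ is the direct sum of $H_0\Lambda$ and a contractible complex.
\end{lem}

\begin{proof}
Suppose $s>0$. Write $\Lambda_s=\bigoplus_KV_K\otimes\F_2[\Gb/K]$, and write $\Lambda_{s-1}$ similarly with spaces $V'_K$. Modulo non-invertible maps between the modules $\F_2[\Gb/K]$, the differential is a family of maps $\partial_K:V_K\to V'_K$.

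Let $\nu_K$ be the sum of the elements of $\Gb/K$. A non-invertible map $\F_2[\Gb/K]\to\F_2[\Gb/K']$ kills $\nu_K$ if $K\subseteq K'$. If $K'\subsetneq K$, its target has zero $\Br_K$. Hence $\Br_K\partial$ sends $v\otimes\nu_K$ to $\partial_Kv\otimes\nu_K$, and so $\partial_K$ is injective.

Choose a complement $V_K''$ to its image. The map
\[
\Lambda_s\oplus\bigoplus_KV''_K\otimes\F_2[\Gb/K]\to\Lambda_{s-1}
\]
is an isomorphism modulo non-invertible maps. These form the radical of the finite algebra $\mathrm{End}(\bigoplus_K\F_2[\Gb/K])$, which is nilpotent, so the map is an isomorphism. Split off $\Lambda_s\to\partial\Lambda_s$ and induct on $s$.
\end{proof}

\subsection{The fixed Hopf algebroids}

\begin{prop}\label{fixed}
Let $K\subseteq\Gb$ have order $q$, and put $n=h/q$. There is a $BP$-like Hopf algebroid $(A_0,\Gamma_0)$ such that $A_K$ is polynomial over $A_0$ and
\[
\Gamma_K=A_K\otimes_{A_0}\Gamma_0\otimes_{A_0}A_K.
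\]
The $A_0$-modules $R_K$ and $R'_K$ are $n$-small.
\end{prop}

\begin{proof}
A $K$-fixed cycle has period $g/q$. It amounts to a chain $F_0\to\cdots\to F_{g/q-1}$ together with a strict automorphism $\alpha$ of $F_0$ satisfying $\alpha^q=[-1]$. Let $(A_0,\Gamma_0)$ classify such pairs $(F,\alpha)$ and their strict isomorphisms. This gives the descriptions of $A_K$ and $\Gamma_K$.

If $q=1$, then $(A_0,\Gamma_0)=(BP_*/2,BP_*BP/2)$. We take $y_i=v_i$, and \eqref{rightunit} is the usual formula for the right unit.

If $q>1$, then \S\ref{review}, applied to the group of order $2q$, shows that $A_0$ is polynomial on the coefficients $y_i$ of $\alpha$. Work modulo $I^2$. Then $\alpha^2$ is the identity, hence so is $[-1]$. So $[2]=0$ and $F$ is additive. Conjugating $\alpha(x)=x+\sum y_ix^{2^i}$ by $\varphi(x)=\sum z_jx^{2^j}$ gives $x+\sum y_i\varphi(x)^{2^i}$. This is \eqref{rightunit}.

We claim that $R_K/(y_1,\dots,y_n)$ is finite. For $q=1$ this is regularity. For $q>1$, take a field-valued point of this ring. The endomorphism $\alpha-1$ of $F$ has height greater than $n$. In $\Z[\alpha]/(\alpha^q+1)$, the element $2$ is a unit multiple of $(\alpha-1)^q$. So $F$ has height greater than $qn=h$, and by regularity the point is the origin. This proves the claim.

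Since $R_K$ is polynomial on $n$ generators, it is therefore free over $\F_2[y_1,\dots,y_n]$. By its Poincar\'e series, the basis lies in degrees at most $\sum_{i\leq n}(2^i-1)\leq2^{n+1}-2$. The same holds for $R_K'$.
\end{proof}

\subsection{A splitting of the complex of operations}\label{complex}
Fix a finite $N\geq h$, and let $B_N$ be the quotient of $\BPG$ by the $G\cdot\bar x_i$ with $m<i\leq N$. Thus $B$ is the colimit of the $B_N$.

If $\bar x$ has degree $a\rho_{C_2}$, the $S^0[\bar x]$-module $S^0$ is the cofibre of multiplication by $\bar x$. It is therefore the realization of a simplicial mapping cone with $s$-simplices $S^0[\bar x]\wedge(S^0\vee\bigvee_sS^{a\rho_{C_2}})$. The norm is symmetric monoidal and commutes with realization. Apply it to these cones for $m<i\leq N$, extend scalars to $\MUG$, and smash the results over $\MUG$ with $\BPG$. We obtain a simplicial module $Q_\bullet$ with
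\[
|Q_\bullet|\simeq B_N,\qquad Q_s\simeq\BPG\wedge(\text{a finite wedge of cells}).
\]
The simplicial $A$-module $E_\bullet=\pi_*^eQ_\bullet/2$ is the levelwise tensor product of the simplicial cones of the elements $\gamma^jx_i$, and $\Gb$ permutes the factors. Define
\[
C_d^\bullet(N)=\Hom_A(\Gamma\otimes_AE_\bullet,R')_d.
\]

\begin{prop}\label{split}
For $d\geq0$, the complex of $\Gb$-modules $C^\bullet_d(N)$ is the direct sum of its $H^0$ and a contractible complex.
\end{prop}

\begin{proof}
Each $\Gamma\otimes_AE_s$ is $A$-free on a $\Gb$-set, and $R'$ has a finite monomial basis in each degree. So $C_d^\bullet(N)$ is the dual of a simplicial permutation module. Degeneracies preserve the bases, so the normalized complex also consists of permutation modules. It vanishes above dimension $g(N-m)$, because each cone is $1$-skeletal. By Lemma \ref{bouc}, it suffices to show that no $\Br_KC^\bullet_d(N)$ has cohomology in positive degrees.

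The $K$-fixed basis elements of $E_s$ are the tensors which are constant along $K$-orbits. Hence $\Br_KE_\bullet$ is the tensor product over $A_K$ of the cones of the $\gamma^jx_i$ with $0\leq j<g/q$ and $m<i\leq N$. These are polynomial generators of $A_K$, so $\Br_KE_\bullet$ is a free resolution of
\[
U=R_K[\gamma^jx_i\mid i>N,\ 0\leq j<g/q].
\]
An equivariant map induces a map of Brauer quotients. Comparing bases, this identifies $\Br_KC_d^\bullet(N)$ with $\Hom_{A_K}(\Gamma_K\otimes_{A_K}\Br_KE_\bullet,R_K')_{d/q}$, read as zero when $q\nmid d$. By Proposition \ref{fixed} its cohomology is
\[
\Ext^*_{A_K}(\Gamma_K\otimes_{A_K}U,R'_K)_{d/q}=\Ext^*_{A_0}(\Gamma_0\otimes_{A_0}U,R'_K)_{d/q}.
\]

For degree reasons, $y_1,\dots,y_N$ map into the subring $R_K$ of $U$. The $y_i$ with $i>N$ are indecomposable in $A_K$, so they can be taken among the polynomial generators of $U$ over $R_K$. Thus $U$ is a direct sum of nonnegative shifts of $R_K[y_i\mid i>N]$, and Proposition \ref{small}(1) applies.
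\end{proof}

\begin{cor}\label{onto}
For every $K\subseteq\Gb$, the map $\Br_K:\Hom(X,X')^K\to\Hom(X_K,X_K')$ is onto.
\end{cor}

\begin{proof}
By the proposition, $(H^0C_0(N))^K\to H^0\Br_KC_0(N)$ is onto for each $N$. As $N$ grows, the two sides form decreasing sequences of profinite groups. Their intersections are the groups in the statement, so the claim follows by compactness.
\end{proof}

\subsection{An isomorphism of comodules}
A map which is nonzero on the bottom class need not be an isomorphism. We construct one by imitating the classification of permutation modules by their Brauer quotients \cite{Broue}.

\begin{prop}\label{iso}
There is a $\Gb$-equivariant isomorphism of comodules $X\cong X'$.
\end{prop}

\begin{proof}
For a $\Gamma_K$-comodule $Z$, let $M(Z)$ denote the primitives of $Z/IZ$, where $I$ is the ideal of $A_0$ in Proposition \ref{fixed}. This functor is additive, and $M(X_K)=R_K/IR_K$ is finite. If $Z$ has lowest degree $e$, then $M(Z)_e=Z_e$. Proposition \ref{small}(2) therefore gives the following.

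\smallskip
$(*)$ If $Z$ and $Z'$ are summands of $X_K$ and $X'_K$ with the same lowest degree $e$, every linear map $Z_e\to Z'_e$ extends to a comodule map $Z\to Z'$.
\smallskip

Choose equivariant comodule decompositions $X=Y\oplus Z$ and $X'=Y'\oplus Z'$ with $Y\cong Y'$ equivariantly and $\dim M(Y)$ maximal. The algebras $X$ and $X'$ are polynomial on isomorphic graded $\Gb$-sets. By the Krull--Schmidt theorem, $Z$ and $Z'$ are isomorphic graded permutation modules. Suppose that they are nonzero.

Let $K$ be the largest subgroup with $\Br_KZ\neq0$, and let $e$ be the lowest degree of $\Br_KZ$. Then $(\Br_KZ)_e$ and $(\Br_KZ')_e$ are free $\F_2[\Gb/K]$-modules of the same rank. Choose an isomorphism between them. By freeness, it is the transfer of a linear map. By $(*)$ and Corollary \ref{onto}, that linear map is induced by a $K$-equivariant comodule map $Z\to Z'$. The transfer $f$ of this map from $K$ to $\Gb$ induces the chosen isomorphism. In the same way, an equivariant $f':Z'\to Z$ induces its inverse.

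Since $Z$ and $Z'$ are finite in each degree, the powers $(f'f)^{k!}$ and $(ff')^{k!}$ converge degreewise to idempotents. Their images are equivariant comodule summands, and $f$ maps the first isomorphically onto the second. They are nonzero, because $f'f$ is the identity on $(\Br_KZ)_e$. Adding them to $Y$ and $Y'$ contradicts maximality.
\end{proof}

\subsection{Topological realization}

\begin{lem}\label{tot}
Let $Y^\bullet$ be a cosimplicial $G$-spectrum with $\ul\pi_{-1}Y^s=0$ for all $s$. Suppose that $\Tot P^k_kY^\bullet$ is $\lceil k/|G|\rceil$-connective for all $k\geq0$. Then $\ul\pi_{-1}\Tot Y^\bullet=0$ and $\ul\pi_0\Tot Y^\bullet=H^0(\ul\pi_0Y^\bullet)$.
\end{lem}

\begin{proof}
The functor $P_0$ is the connective cover. So the cofibre of $P_0Y^s\to Y^s$ has homotopy in degrees at most $-2$, and the same holds after totalization. We may thus replace $Y^\bullet$ by $P_0Y^\bullet$. Its totalization is the limit of a tower with fibres $\Tot P^k_kY^\bullet$. For $k>0$ these are $1$-connective, with connectivity tending to infinity. The remaining fibre is $\Tot H\ul\pi_0Y^\bullet$, which is connective by hypothesis.
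\end{proof}

\begin{lem}\label{slices}
Let $Y$ be a product of spectra $H\ul\F_2\wedge W$, where the $W$ are cells of dimension $k\geq0$. If $Z$ is slice $k$-connective, then $[Z,Y]^G=\Hom_G(\pi_k Z^e,\pi_kY^e)$.
\end{lem}

\begin{proof}
We may assume there is one factor, with $W=G_+\wedge_HS^{a\rho_H}$. Then $[Z,Y]^G=[\Sigma^{-a\rho_H}Z,H\ul\F_2]^H$, and the source is connective. A map of Mackey functors into the fixed point functor $\ul\F_2$ is the same as an equivariant map of underlying groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $Q_\bullet$ as in \S\ref{complex}, put
\[
Y^\bullet=F(Q_\bullet,B'/2)=F_{\MUG}(\MUG\wedge Q_\bullet,B'/2).
\]
Its totalization is $F(B_N,B'/2)$, and its underlying homotopy in topological degree $2d$ is $C_d^\bullet(N)$. By \S\ref{review}, each $Y^s$ is a product of spectra $W\wedge B'/2$ with $W$ a cell. Hence $\ul\pi_{-1}Y^s=0$, the positive odd slices of $Y^s$ vanish, and its nonnegative even slices are products as in Lemma \ref{slices}.

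By that lemma, the splitting in Proposition \ref{split} lifts to a splitting of the cochain complex $P^{2d}_{2d}Y^\bullet$ in the homotopy category. So its Bousfield--Kan spectral sequence is concentrated on the zero line, and the homotopy of $\Tot P^{2d}_{2d}Y^\bullet$ is a summand of that of $P^{2d}_{2d}Y^0$. Lemma \ref{tot} gives
\[
[B_N,\Sigma B'/2]^G=0,\qquad[B_N,B'/2]^G=(H^0C_0(N))^G.
\]
The groups on the right form a tower of profinite groups, which has no $\lim^1$. Therefore
\[
[B,\Sigma B'/2]^G=0,\qquad[B,B'/2]^G=\Hom(X,X')^G.
\]

Realize the isomorphism of Proposition \ref{iso} by a map $B\to B'/2$. By the first equation, it lifts through the tower $B'/2^j$ to a map $f:B\to(B')^\wedge_2$. On underlying homotopy, $f/2$ induces the map of primitives $R\to R'$, which is an isomorphism. By Lemma \ref{slices}, $f/2$ is an equivalence on every slice. It is therefore an equivalence.
\end{proof}

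\subsection{Examples}\label{examples}
The first assertion below is known; compare \cite{BHSZ,CH}.

\begin{prop}\label{regularforms}
The standard form is regular. If $G=C_2$ or $(G,m)=(C_4,1)$, then every form is regular.
\end{prop}

\begin{proof}
For $G=C_2$, every form has underlying homotopy $\Z_{(2)}[v_1,\dots,v_m]$. In the other cases, take a field-valued point of $\pi_*^eB/(2,v_1,\dots,v_h)$. Below degree $2^{h+1}$, all the $F_j$ are additive and $[-1](x)=x$. We must show that the point is the origin.

For the standard form, the $\psi_j$ agree in this range with additive polynomials of degree at most $2^m$. The composite of these has degree at most $2^h$, so it equals $x$. Hence each of them equals $x$.

For $(C_4,1)$ we get $\gamma t_1=t_1$ and $\gamma t_2=t_2+t_1^3$ at the point. Modulo $2$, the generator $x_2$ is $t_2$ or $\gamma t_2$ plus a polynomial in $t_1$ and $\gamma t_1$. Thus $0=x_2+\gamma x_2=t_1^3$, and the point is the origin.
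\end{proof}

\begin{prop}\label{badforms}
In all other cases, there is a form whose underlying spectrum is not equivalent to that of the standard form, even after $2$-completion.
\end{prop}

\begin{proof}
The mod $2$ Hurewicz map of an $MU$-module kills multiples of $2$ and of the $v_i$. So a regular form has finite Hurewicz image. We construct a form whose Hurewicz image is infinite.

Let $\lambda:A\to\F_2[u]$ classify the cycle of additive laws with
\[
\psi_0(x)=x+ux^2,\qquad\psi_1(x)=\psi_0^{-1}(x)=\sum_{i\geq0}u^{2^i-1}x^{2^i},
\]
and $\psi_j(x)=x$ for $2\leq j<g$. Put $x_i=t_i$ for $i\leq m$, and for $i>m$ put
\[
x_i=\begin{cases}t_i+t_1^{2^i-4}t_2&\text{if }m\geq2,\ g\geq2,\\
t_i+t_1^{2^i-2}\,\gamma^{g-1}t_1&\text{if }m=1,\ g\geq4.\end{cases}
\]
This is a system of generators, since $x_i-t_i$ is decomposable. Substituting gives $\lambda(\gamma^jx_i)=0$ for all $j$ and all $i>m$. Let $B$ be the associated form.

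The composite $\pi_*MU^{\wedge g}\to A\to\F_2[u]$ is onto. It factors through the homotopy of the commutative $MU^{\wedge g}$-algebra $H\F_2\wedge MU^{\wedge(g-1)}$, where its kernel is generated by a regular sequence. The quotient of this algebra by that sequence is an $H\F_2$-module $Y$ with a unital product \cite{Strickland}. Now $B^e$ is a smash product over $MU^{\wedge g}$ of quotients by elements which vanish in $\pi_*Y=\F_2[u]$. So the unit extends to a map $B^e\to Y$. It sends $t_1^k$ to $u^k$, and hence every $t_1^k$ has nonzero Hurewicz image.
\end{proof}

\section{The Real spectrum $BP_\R\bra{n}$}

Now let $G=C_2$ and $\rho=\rho_{C_2}$. Following \cite{HM}, a $C_2$-spectrum $X$ is \emph{strongly even} if $\ul\pi_{k\rho-1}X=0$ and $\ul\pi_{k\rho}X$ is constant for all $k$. Its odd slices then vanish, and its $2k$-slice is $\Sigma^{k\rho}H\ul{\pi_{2k}X^e}$. In particular, an underlying equivalence of strongly even spectra is an equivalence. Consider the exact sequences
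\[
\pi^{C_2}_{(k+1)\rho-1}X\to\pi^{C_2}_{k\rho}X\to\pi_{2k}X^e\to\pi^{C_2}_{(k+1)\rho-2}X\to\pi^{C_2}_{k\rho-1}X.
\]
They give the familiar criterion that $X$ is strongly even if and only if
\begin{equation}\label{gap}
\pi_{2k-1}X^e=\pi^{C_2}_{k\rho-1}X=\pi^{C_2}_{k\rho-2}X=0\quad\text{for all }k.
\end{equation}
Let $B=BP_\R\bra{n}$ be the form defined by the Hazewinkel generators.

\begin{thm}\label{real}
Let $X$ be a strongly even $C_2$-spectrum such that $X^e$ is of finite type and $H^*X^e\cong\cA/\!/E(n)$ as $\cA$-modules. Then $X\simeq B$. Moreover, restriction $[X,B]^{C_2}\to[X^e,B^e]$ is a bijection.
\end{thm}

\begin{cor}
All forms of $BP_\R\bra{n}$ are equivalent as $2$-local $C_2$-spectra.
\end{cor}

\begin{proof}
Every form is strongly even by \S\ref{review}, and has underlying cohomology $\cA/\!/E(n)$; see \cite[\S2.2]{Lee}.
\end{proof}

For the next statement, let $H_\star$ denote $H\ul\F_2$-homology and its coefficients, and let $\cA_\star$ be the equivariant dual Steenrod algebra \cite{HK}. Its quotient $E(n)_\star$ is $H_\star$-free on the square-free monomials in primitives $\tau_0,\dots,\tau_n$, where $\tau_i$ has degree $(2^i-1)\rho+1$. The homology of $B$ is the $H_\star$-free comodule $\cA_\star\,\square_{E(n)_\star}H_\star$.

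\begin{cor}\label{homology}
Let $X$ be a bounded below $2$-local $C_2$-CW spectrum with finitely many cells in each dimension. If $H_\star X\cong\cA_\star\,\square_{E(n)_\star}H_\star$ as $\cA_\star$-comodules, then $X\simeq B$.
\end{cor}

\begin{proof}
Forgetting the action gives $H^*X^e\cong\cA/\!/E(n)$, so $\pi_*X^e$ is even by the Adams spectral sequence. The equivariant Adams spectral sequence \cite[\S6]{HK} converges to $\pi_\star X^\wedge_2$. Its $E_2$-term is the cohomology of the cobar complex of $E(n)_\star$, which is finite in each degree. Filter this complex by assigning filtration $j$ to a coefficient in $H_{k\rho+j}$. The associated graded complex has cohomology $H_\star[v_0,\dots,v_n]$, with $v_i$ in stem $(2^i-1)\rho$. Since $H_{k\rho-1}=H_{k\rho-2}=0$ for all $k$, the $E_2$-term vanishes in these stems. So $X$ satisfies \eqref{gap}, and the theorem applies.
\end{proof}

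\subsection{Removing the completion}
Let $X$ be as in Theorem \ref{real}. In this section put $Z=BP_*X^e$ and $R=\pi_*B^e$, and write $\pi_{(e)}$ for $\pi_{2e}X^e$. By the Adams spectral sequence, each $\pi_{(e)}$ is finite free over $\Z_{(2)}$. The approximation argument below is an algebraic version of those in \cite{AP,Lee}.

\begin{prop}\label{integral}
We have $\Ext^\ell_{BP_*}(Z,R)_d=0$ for $\ell>0$ and $d\geq0$. There is a $BP_*$-linear map $Z\to R$ of degree zero which is an isomorphism in degree zero.
\end{prop}

\begin{proof}
Put $\widehat R=R\otimes\Z_2$. We first prove the statements for $\widehat R$. The Adams $E_2$-term for $BP\wedge X^e$ is the homology of $\F_2[v_0,v_1,\dots]\otimes H_*X^e$ with differential $\sum v_iQ_i$. This is the Koszul complex of the regular sequence $\sum_{i=0}^kv_iz_{k-i}^{2^i}$, $k>n$. Its homology is even and generated in filtration zero. So the spectral sequence collapses, the Adams filtration on $Z$ is the $I$-adic one, and the Koszul complex is a linear resolution of $\gr Z$.

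Mapping this resolution into $\gr R$ gives $\cD_{n,\infty}$. By Corollary \ref{range} and Lemma \ref{filtered}, the groups $\Ext^\ell(Z,\widehat R)_d$ with $\ell>0$ are finite for all $d$ and zero for $d\geq0$. The generator of $\cD(0)$ lifts to a map $\hat\theta:Z\to\widehat R$. After rescaling, $\hat\theta$ sends a generator of $Z_0$ to $1$.

Next we claim that for each $e$ there is an integer $k$ with the following property. For every homomorphism $f:\pi_{(e)}\to\widehat R_{e+d}$, the multiple $2^kf$ extends along the Hurewicz map to a module map $Z\to\widehat R$ of degree $d$ which vanishes below degree $e$.

Since $Z\otimes\Q$ is free on $\pi_*X^e\otimes\Q$, a nonzero multiple of any functional $\pi_{(e)}\to\Z_2$ extends to a module map $Z\to\widehat R/\mathfrak a$ of degree $-e$, where $\mathfrak a=(v_1,\dots,v_n)$. The ideal $\mathfrak a$ has a finite resolution by finite free $\widehat R$-modules, so $\Ext^1(Z,\mathfrak a)_{-e}$ is finite. A further multiple therefore lifts to $\widehat R$, and the lift vanishes below degree $e$. Do this for a basis of functionals, multiply by elements of $\widehat R_{e+d}$, and add. This proves the claim.

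The module $V=\widehat R/R$ is rational. Hence $\Ext^\ell(Z,V)=0$ for $\ell>0$, and
\[
\Hom(Z,V)_d=\prod_e\Hom(\pi_{(e)},V_{e+d}).
\]
Each $2^k\widehat R$ surjects onto $V$. By the claim, we can therefore lift an element of this product to $\Hom(Z,\widehat R)_d$ by correcting one component at a time, in increasing order. The sum of the corrections is finite in each degree. So $\Hom(Z,\widehat R)_d\to\Hom(Z,V)_d$ is onto, and the long exact sequence gives the first assertion.

Finally, the image of $\hat\theta$ in $\Hom(Z,V)_0$ vanishes on $\pi_{(0)}$. It thus has a lift which vanishes in degree zero. Subtracting that lift from $\hat\theta$ gives the required map into $R$.
\end{proof}

\subsection{Constructing the equivalence}

\begin{proof}[Proof of Theorem \ref{real}]
Condition \eqref{gap} is preserved by sums, products and extensions. The spectrum $MU_\R\wedge H\ul\Z_{(2)}$ is a wedge of spectra $\Sigma^{k\rho}H\ul\Z_{(2)}$ \cite{HK}, and the slice covers of $X$ become arbitrarily highly connected. Hence $N_0=MU_\R\wedge X$ is strongly even.

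Given a strongly even $MU_\R$-module $N_s$ with connective underlying spectrum, choose a wedge $L_s$ of modules $\Sigma^{k\rho}MU_\R$, $k\geq0$, and a map $L_s\to N_s$ which is onto on $\pi_{*\rho}$. Its fibre $N_{s+1}$ satisfies \eqref{gap} and has connective underlying spectrum. Each $N_s$ has no negative slices, so it is connective, and the colimit of the $\Sigma^sN_s$ is zero. Thus $N_0$ has an exhaustive filtration with quotients $\Sigma^sL_s$. By the Dold--Kan correspondence \cite[\S1.2.4]{HA}, it is the realization of a simplicial module $Q_\bullet$ whose terms are finite sums of the $L_s$. On underlying homotopy, $Q_\bullet$ is a free resolution of $MU_*X^e=MU_*\otimes_{BP_*}Z$.

Put $Y^\bullet=F_{MU_\R}(Q_\bullet,B)$, so that $\Tot Y^\bullet=F(X,B)$. Each $Y^s$ is strongly even. Its $2d$-slice is $\Sigma^{d\rho}H\ul{C_d^s}$, where $C_d^\bullet$ has cohomology $\Ext_{BP_*}^*(Z,R)_d$. For $d\geq0$, Proposition \ref{integral} gives
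\[
\Tot P^{2d}_{2d}Y^\bullet\simeq\Sigma^{d\rho}H\ul{\Hom_{BP_*}(Z,R)_d}.
\]
By Lemma \ref{tot}, $\ul\pi_0F(X,B)$ is the constant Mackey functor on $\Hom_{BP_*}(Z,R)_0$. This proves that restriction is a bijection.

The map in Proposition \ref{integral} now gives $f:X\to B$ which is an isomorphism on underlying $\pi_0$. Since $H^*X^e$ is a cyclic $\cA$-module, $f$ is onto in cohomology, and hence bijective by counting dimensions. So $f$ is an underlying equivalence of strongly even spectra, and therefore an equivalence.
\end{proof}

\end{document}
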